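\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\begin{center}
\Large On the first decrease of the denominator of harmonic sums
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

Let $b(a)$ be the least $b>a$ for which $\sum_{i=a}^b \frac1i$ has a smaller denominator than $\sum_{i=a}^{b-1}\frac1i$. Answering a question of Erd\H os and Graham, van Doorn proved $b(a)\le 4.374(a-1)$ for $a\ge6$. He conjectured that $b(a)-a$ is $O(a^\epsilon)$, and perhaps even bounded by a power of $\log a$. We prove $b(a)=a+O(a^{0.7625})$ for all $a$, and lower the exponent to $0.748$ on the Riemann hypothesis. For almost all $a$ we show that $\log(b(a)-a)$ has order exactly $\sqrt{\log a\log\log a}$, where the upper bound uses the recent zero-free half-plane for $\zeta(s)$. For arbitrary periodic numerators, we prove the first conjecture for almost all $a$ and disprove the second.

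\tableofcontents

\section{Introduction}
\subsection{Introduction}
Fix a sequence of integers $r_1,r_2,\ldots$ that has period $t$ and is not identically zero, and write $v_{a,b}$ for the denominator of $\sum_{i=a}^b r_i/i$ in lowest terms. We study the least $b=b(a)>a$ with $v_{a,b}<v_{a,b-1}$. The case where every $r_i$ equals $1$ is called the classical case.

Erd\H os and Graham \cite[p.~34]{EG} asked whether $b(a)$ exists in the classical case, and how large it is. Existence was settled by Shiu \cite{Shiu}, who treats $a=1$ by a method that extends to all $a$, and independently by van Doorn \cite{vD1}. The main theorem of \cite{vD1} is that $b(a)=O(a)$ for every periodic sequence, with
$$a+0.54\log a<b(a)\le4.374(a-1)$$
for large $a$ in the classical case. Van Doorn has since determined the lower limit of $(b(a)-a)/\log a$ in that case \cite{vD2}. To our knowledge the upper bound has not been improved.

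In \cite[Section 5]{vD1} it is conjectured that $b(a)=a+O(a^\epsilon)$, and the stronger bound $b(a)=a+O(\log^ka)$ for some $k$ is put forward as plausible. These two statements are the subject of this paper.

\subsection{Overview of results}
Section \ref{upper} deals with the classical case. We first prove (Theorem \ref{all}) that
$$b(a)=a+O\big(a^{61/80}\big)\qquad\text{for all }a.$$
The exponent comes from gaps between primes, and inserting the gaps supplied by the Riemann hypothesis would give $\frac34+\epsilon$. Theorem \ref{rh} passes this barrier and reaches $0.748$ under the same hypothesis. A proof of the Riemann hypothesis has been announced \cite{Alp}, but we keep it as an explicit assumption.

For typical $a$ much more is true. Put $\LL(x)=\exp\sqrt{\log x\log\log x}$. Theorems \ref{typical} and \ref{lowerthm} together give
\begin{equation}\label{main}
a+\LL(a)^{1/\sqrt2-\epsilon}<b(a)<a+\LL(a)^{\sqrt2+\epsilon}\qquad\text{for almost all }a.
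\end{equation}
Moreover, $b(a)\le a+a^\epsilon$ fails for only $O(X^{1-c})$ integers $a\le X$, where $c=c(\epsilon)>0$. These upper bounds use the theorem of the recent preprint \cite{OAI} that $\zeta(s)\ne0$ for $\operatorname{Re}s>\frac78$. Without it we still obtain $b(a)\le a+\exp((\log a)^{2/3+\epsilon})$ for almost all $a$ (Theorem \ref{fallback}).

The lower bound in (\ref{main}) is proved in Section \ref{lower}. It is elementary and holds for every periodic sequence, so the polylogarithmic conjecture is always false. In Section \ref{general} we show, again for every periodic sequence, that $b(a)\le a+a^\epsilon$ for almost all $a$. We do not prove this bound for all $a$; Section \ref{final} describes an obstacle.

\subsection{Notation and definitions}
The letters $p,q$ denote primes and $\nu_p$ is the $p$-adic valuation. We write $H_n=\sum_{i\le n}1/i$, $r=\max_i|r_i|$, $\e(x)=e^{2\pi ix}$ and $\widehat w(\xi)=\int w(x)\e(-\xi x)\,dx$. The fractional part of $x$ is $\{x\}$, and $\Lambda,\psi$ are the functions of von Mangoldt and Chebyshev. An integer is $y$-smooth if none of its prime factors exceeds $y$. `Almost all' means outside a set of density zero. The parameter $X$ is always large. Implied constants may depend on the sequence $r_i$ and on fixed parameters such as $\epsilon$.

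Since consecutive sums differ by $r_b/b$, we have
\begin{equation}\label{lcm}
v_{a,b}\mid\operatorname{lcm}(v_{a,b-1},b)\qquad\text{and}\qquad v_{a,b-1}\mid\operatorname{lcm}(v_{a,b},b).
\end{equation}

\section{Upper bounds}\label{upper}
\subsection{Proof strategy}
Except in Lemma \ref{criterion}, we take $r_i=1$ throughout this section. Suppose that $[a,b]$ contains no multiple of $p^2$, and that its multiples of $p$ lie symmetrically around an odd multiple of $p^2/2$. Then they cancel in pairs and $p$ leaves the denominator. For given $a$, each suitable prime $p$ thus proposes one value $b=pm$ with $b-a<p^2$. The denominator decreases there, unless the cofactor $m$ brings in more than $p$ takes out.

If $m<p$ this cannot happen, which proves Theorem \ref{all}. For smaller $p$ we need a large part of $m$ to divide $v_{a,b-1}$ already. Section \ref{missing} shows that small prime powers are rarely absent from $v_{a,b-1}$, so the task is to find $p$ for which $m$ has a large smooth part. In Section \ref{beyond} a sieve provides one useful prime factor of $m$, for every $a$.

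For almost all $a$ we make $m$ entirely smooth. The difficulty is that $m$ is $a/p$ shifted by an amount that depends on $a$ modulo $p^2$. In Section \ref{expansion} we prove that, on average over $p$, this shift may be replaced by an independent random one. What remains is a question on smooth numbers in almost all short intervals.

\subsection{Cancellation by reflection}
We begin with a variant of the criterion in \cite[Theorem 1]{vD1}, valid for any numerators.

\begin{lemma}\label{criterion}
Let $b=p^sm>a$ with $p\nmid m$. If $\nu_p(v_{a,b})<\nu_p(v_{a,b-1})$ and $m<p\gcd(m,v_{a,b-1})$, then $v_{a,b}<v_{a,b-1}$.
\end{lemma}

\begin{proof}
By (\ref{lcm}), the primes other than $p$ contribute a factor of at most $m/\gcd(m,v_{a,b-1})$ to $v_{a,b}/v_{a,b-1}$. The prime $p$ contributes at most $1/p$.
\end{proof}

The pairing in the next lemma is familiar from Wolstenholme's theorem. The same symmetry is used in \cite[Section 3.3]{vD1} in the study of the lower limit, and is credited there to Jagy.

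\begin{lemma}\label{reflect}
Let $p$ be an odd prime and $k$ an odd positive integer with $(k-1)p^2<2a\le kp^2-p$. Put $m=kp-\lceil a/p\rceil$ and $b=pm$. Then
$$\tfrac12(k-1)p<m<\tfrac12(k+1)p\qquad\text{and}\qquad0<b-a\le kp^2-2a<p^2.$$
If moreover $m<p\gcd(m,v_{a,b-1})$, then $v_{a,b}<v_{a,b-1}$.
\end{lemma}

\begin{proof}
The integer $A=\lceil a/p\rceil$ satisfies $\frac12(k-1)p<A\le\frac12(kp-1)$, which gives the inequalities. The multiples of $p$ in $[a,b]$ are the $pj$ with $A\le j\le m$. No such $j$ is divisible by $p$, and $j\mapsto kp-j$ pairs them off without a fixed point. As
$$\frac1{pj}+\frac1{p(kp-j)}=\frac k{j(kp-j)},$$
we get $p\nmid v_{a,b}$. Removing the term $1/b$ shows $p\mid v_{a,b-1}$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{theorem}\label{all}
For every prime $p\ge\sqrt{2a}+1$ we have $b(a)\le p^2-a$. Consequently $b(a)=a+O(a^{61/80})$.
\end{theorem}

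\begin{proof}
Lemma \ref{reflect} applies with $k=1$, and then $m<p$. Baker, Harman and Pintz \cite{BHP} proved that $[x-x^{21/40},x]$ contains a prime for all large $x$. So we may take $p=\sqrt{2a}+O(a^{21/80})$, for which $p^2-2a\ll a^{61/80}$.
\end{proof}

The prime gap exponent $0.52$ of the preprint \cite{Li} would replace $\frac{61}{80}=0.7625$ by $0.76$.

\subsection{Missing prime powers are rare}\label{missing}
The following lemma adapts the method by which Sanna \cite{Sanna} and Wu and Chen \cite{WC} count the $n$ with $\nu_q(H_n)>0$. For a set $B$ of non-negative integers and a given prime $q$, write $B_j=\{\lfloor y/q^j\rfloor:y\in B\}$.

\begin{lemma}\label{sparse}
There is an absolute constant $c_0\in(0,\frac13]$ with the following property. If $j\ge1$ and $\nu_q(H_y-H_{y'})>-j$ for all $y,y'\in B$, then every interval of length $R\ge1$ contains $O(R^{1-c_0})$ elements of $B_j$. The implied constant is absolute.
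\end{lemma}

\begin{proof}
Let $i\ge j$. Since $\nu_q(H_y-q^{-i}H_{\lfloor y/q^i\rfloor})>-i$, we have $\nu_q(H_n-H_{n'})\ge1$ for all $n,n'\in B_i$. Call a set $\{Nq,\ldots,Nq+q-1\}$ a block. If $n$ and $n+d$ are elements of $B_i$ in one block, then $\sum_{l=1}^d1/(n+l)\equiv0\pmod q$. The numerator of this sum is a polynomial in $n$ of degree $d-1$ with leading coefficient $d<q$. So the block contains at most $d-1$ such $n$.

Now take $\ell$ consecutive integers in a block, and separate the gaps between successive elements of $B_i$ according to whether they exceed $D$. This shows that at most
$$1+\tfrac12D(D-1)+\frac{\ell-1}{D+1}$$
of the $\ell$ integers lie in $B_i$. The choice $D=\lfloor\ell^{1/3}\rfloor$ gives $O(\ell^{2/3})$, and $D=1$ gives $\frac12(\ell+1)$. Hence, for a suitable absolute $c_0$, every block contains at most $q^{1-c_0}$ elements of $B_i$.

Let $q^J\le R<q^{J+1}$. The elements to be counted map to elements of $B_{j+J}$ in an interval of length at most $R/q^J+1$. This interval meets at most three blocks, so there are $O((R/q^J)^{2/3})$ images. Each has at most $q^{(1-c_0)J}$ preimages in $B_j$.
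\end{proof}

\subsection{Beyond prime gaps}\label{beyond}
By using many values of $k$ at once we can find primes in shorter intervals. In return, $m$ must share a factor of size about $k$ with $v_{a,b-1}$.

\begin{theorem}\label{rh}
Assume the Riemann hypothesis. Then $b(a)=a+O(a^{181/242+\epsilon})$ for every $\epsilon>0$. In particular $b(a)\le a+a^{0.748}$ for all large $a$.
\end{theorem}

\begin{proof}
We may assume $\epsilon<c_0/30$. Set
$$K=a^{1/121},\quad P=K^{60},\quad\Delta=K^{-61/2+\epsilon},\quad h=P\Delta,\quad z=K^{14.7},$$
so that $a=KP^2$ and $h/z^2=K^{1/10+\epsilon}$. For odd $k\in(K/2,K]$ put $x_k=\sqrt{2a/k}\asymp P$ and $I_k=(x_k+1,(1+\Delta)x_k]$. The total length of these intervals is $V\asymp Kh=K^{61/2+\epsilon}$.

A \emph{candidate} is a pair $(k,p)$ with $p\in I_k$ prime. Lemma \ref{reflect} applies to every candidate, and gives $m<Kp$ and $b-a\ll a\Delta=KPh$. It therefore suffices to find a candidate for which some prime $q>K$ divides both $m$ and $v_{a,b-1}$.

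\medskip\emph{Step 1: there are $(1+o(1))V/\log P$ candidates.} For $x\asymp P$ we have $\psi(x)=x-\sum x^\rho/\rho+O(\log^2P)$, summed over the zeros $\rho=\frac12+i\tau$ with $|\tau|\le P$. The Lindel\"of bound for $\zeta$ and Perron's formula show that the sum of $k^{-i\tau/2}$ over odd $k\le K'$ is $O(K/|\tau|+K^{1/2+\epsilon/2})$, for all $K'\le K$. By partial summation,
$$\sum_kx_k^\rho\ll P^{1/2}\big(K/|\tau|+K^{1/2+\epsilon/2}\big).$$
Since $((1+\Delta)^\rho-1)/\rho\ll\min(\Delta,1/|\tau|)$, the zeros contribute
$$\ll P^{1/2}\big(K\Delta+K^{1/2+\epsilon/2}\big)\log^2P=o(V)$$
to $\sum_k\big(\psi((1+\Delta)x_k)-\psi(x_k)\big)$. Endpoints and proper prime powers contribute $O(K\log^2P)$, and the count follows.

\medskip\emph{Step 2: for at least $1\%$ of the candidates, $m$ has a prime factor in $(K,z]$.} We have $2m=3kp-C$, where $C$ is the least odd integer with $C\ge kp+2a/p$. The function $kx+2a/x$ increases on $I_k$, by at most $kx_k\Delta^2\ll K^{2\epsilon}$. So $I_k$ splits into $O(K^{2\epsilon})$ intervals on which $C$ is constant.

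Consider one such interval, of length $\ell$, and let $\mathcal Q$ be the set of primes in $(K,z]$ that do not divide $C$. Put $\omega(q)=2$ for $q\in\mathcal Q$ and $\omega(q)=1$ otherwise. The primes $p$ for which $m$ has no prime factor in $(K,z]$ avoid $\omega(q)$ classes modulo each $q\le z$. By the large sieve \cite[Theorem 7.14]{IK}, their number is at most $(\ell+O(z^2))/J$, where
$$J=\sum_{d\le z}\mu^2(d)\prod_{q\mid d}\frac{\omega(q)}{q-\omega(q)}.$$
Expanding in geometric series shows $J\ge\sum1/(d_1d_2)$, summed over $d_1d_2\le z$ with $d_2$ composed of primes from $\mathcal Q$. Therefore
$$J\prod_{q\le z,\ q\notin\mathcal Q}\Big(1-\frac1q\Big)^{-1}\ge\sum_{d_1d_2\le z}\frac1{d_1d_2}\ge\frac12\log^2z.$$
As $C$ has $O(1)$ prime factors above $K$, the product is $(e^\gamma+o(1))\log K$ by Mertens' theorem. We sum over all intervals and use $K^{2\epsilon}z^2=o(h)$. The proportion of candidates for which $m$ has no prime factor in $(K,z]$ is then at most
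$$\frac{2e^\gamma\log K\log P}{\log^2z}+o(1)=\frac{120e^\gamma}{14.7^2}+o(1)<0.99.$$

\emph{Step 3: such a prime factor almost always divides $v_{a,b-1}$.} Fix $q\in(K,z]$ and one of the intervals above. The $p$ with $q\mid m$ lie in one class modulo $q$. So the corresponding values $b=\frac12p(3kp-C)$ are $\gg qKP$ apart, and they lie in an interval of length $O(KPh)$. Those $b-1$ with $q\nmid v_{a,b-1}$ have $\nu_q(H_{b-1}-H_{a-1})\ge0$, so Lemma \ref{sparse} applies to them for every $j\ge1$. Choosing $j$ with $qKP\le q^j<q^2KP$, we find that their number is
$$\ll\frac{q^j}{qKP}\Big(\frac{KPh}{q^j}\Big)^{1-c_0}\le\frac hq\Big(\frac h{z^2}\Big)^{-c_0}\le\frac hqK^{-c_0/10}.$$
Summing over $q$ and all intervals gives $O(VK^{2\epsilon-c_0/10})=o(V/\log P)$ candidates. Hence a candidate of the required kind exists.
\end{proof}

\subsection{An expansion estimate}\label{expansion}
From now on $P$ is large and $\PP$ is the set of primes in $(P,2P]$. Fix a smooth function $w:\mathbb R\to[0,1]$, supported in $[0.1,0.49]$ and equal to $1$ on $[0.2,0.48]$. Given weights $f_m\in[0,P]$ for $1\le m\le4X/P$, we define $f(y)=\sum_mf_mw(y-m)$ and
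\begin{align*}
\Phi_p(x,\theta)&=w(\theta)f\big(x/p+p(1-2\theta)\big),\\
F_p(x)&=\Phi_p\big(x,\{x/p^2\}\big)-\int_0^1\Phi_p(x,\theta)\,d\theta.
\end{align*}
The first term of $F_p$ evaluates the weight at the cofactor $m$ of Lemma \ref{reflect}. The second does the same with a random shift.

\begin{lemma}\label{variance}
For every $\epsilon>0$ there is a $c>0$ such that, for $P\le X^c$,
$$\int_{\mathbb R}\Big(\sum_{p\in\PP}F_p(x)\Big)^2dx\ll P^{5/2+\epsilon}\sum_mf_m^2+X.$$
\end{lemma}

This saves almost $P^{1/2}$ over the trivial bound, with no arithmetic assumption on the weights. The proof reduces a global operator bound to bounds for small matrices, in the spirit of Garland's method \cite{Gar}. These are then estimated by the trace method, which Helfgott and Radziwi\l\l{} \cite{HR} applied to a different graph defined by primes.

\begin{proof}
We take $\epsilon<\frac1{10}$ and prove the bound with $4\epsilon$ in place of $\epsilon$. The map $x\mapsto x+p^2(1-2\{x/p^2\})$ preserves measure, so $\int F_p^2\ll P\sum f_m^2$. This disposes of the diagonal terms.

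\medskip\emph{Step 1: localization.} Let $\chi$ be smooth and supported in $[-1,1]$, with $\sum_n\chi(z-n)=1$. For distinct $p,q\in\PP$,
\begin{equation}\label{local}
\int F_pF_q=pq\sum_{n\in\mathbb Z}\int\chi(\tau)F_p\big(pq(n+\tau)\big)\overline{F_q\big(pq(n+\tau)\big)}\,d\tau.
\end{equation}
Only an interval of $O(Z)$ integers $n$ contributes, where $Z=X/P^2$. For $|\tau|\le1$ and $0\le\theta\le1$ we have
$$\Phi_p\big(pq(n+\tau),\theta\big)=w(\theta)f\big(q(n+y)\big),\qquad y=\tau+\frac pq(1-2\theta)\in[-3,3].$$
The point is that this window of values of $f$ depends on $q$ and $n$, but not on $p$.

Let $\chi_1$ be smooth, equal to $1$ on $[-3,3]$ and supported in $(-4,4)$. On $[-4,4]$ expand
$$\chi_1(y)f\big(q(n+y)\big)=\sum_{k\in\mathbb Z}c_{q,n}(k)\e(ky/8).$$
Then $c_{q,n}(k)\ll_AP(1+|k|/P)^{-A}$ for every $A$, and Parseval's identity gives
\begin{equation}\label{parseval}
\sum_{q\in\PP}\sum_{n,k}|c_{q,n}(k)|^2\ll\sum_mf_m^2.
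\end{equation}
Next we expand in $\theta$. The definition of $F_p$ removes the constant term, so $F_p(pq(n+\tau))$ equals
$$\sum_kc_{q,n}(k)\sum_{u\ne0}\e\Big(\frac{kp}{8q}\Big)\,\widehat w\Big(u+\frac{kp}{4q}\Big)\,\e\Big(\frac{uqn}p\Big)\,\e\Big(\Big(\frac k8+\frac{uq}p\Big)\tau\Big).$$
The same holds for $F_q$, with $p,q$ interchanged and with indices $k',u'$. Write
$$u=\lfloor-kp/(4q)\rfloor+i,\qquad u'=\lfloor-k'q/(4p)\rfloor+i'.$$
By the rapid decay of $c_{q,n}$ and $\widehat w$ we may restrict to $|k|,|k'|\le P^2$ and $|i|,|i'|\le P^\epsilon$. The frequency of $\tau$ in (\ref{local}) is then $(k'-k)/8+O(P^\epsilon)$, so the decay of $\widehat\chi$ lets us restrict to $|k-k'|\le100P^\epsilon$ as well. These restrictions cost $O(P^{-10})$ for each $(p,q,n)$, and so $O(X)$ in total.

What remains of the sum of (\ref{local}) over $p\ne q$ is
\begin{equation}\label{bilinear}
P^2\sum_{k,k',i,i'}\ \sum_n\ \sum_{p,q\in\PP}M_{p,q}(n)\,c_{q,n}(k)\,\overline{c_{p,n}(k')}.
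\end{equation}
Here the matrix $M(n)$, which depends on $k,k',i,i'$, has entries
$$M_{p,q}(n)=\mu_{p,q}\,\e\Big(n\Big(\frac{uq}p-\frac{u'p}q\Big)\Big).$$
The coefficients $\mu_{p,q}\ll1$ do not depend on $n$, and vanish if $p=q$ or $uu'=0$.

\medskip\emph{Step 2: the norm of $M(n)$.} Fix $k,k',i,i'$ and put $j=\lceil100/\epsilon\rceil$. The operator norm satisfies $\|M\|^{2j}\le\operatorname{tr}(MM^*)^j$. This trace is a sum over closed walks $p_1,\ldots,p_{2j}$ in $\PP$, with indices taken modulo $2j$. Each non-zero term is a bounded constant times $\e(n\alpha)$, where
$$\alpha=\sum_{s=1}^{2j}\frac{V_s^+-V_s^-}{p_s}.$$
Here $V_s^\pm$ is a non-zero multiple of $p_{s\pm1}$, determined by $s$, $p_s$ and $p_{s\pm1}$. It lies within $O(P^{1+\epsilon})$ of $-kp_s/4$ for odd $s$, and of $-k'p_s/4$ for even $s$.

If $\alpha\notin\mathbb Z$, the sum of $\e(n\alpha)$ over $n$ is $O(P^{2j})$. If $\alpha\in\mathbb Z$, then every prime $p$ on the walk satisfies
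\begin{equation}\label{vertex}
\sum_{s:\ p_s=p}(V_s^+-V_s^-)\equiv0\pmod p.
\end{equation}
We count the walks of this second kind that have a given pattern of coincidences among the $p_s$, with $g$ distinct primes. Trivially there are $O(P^g)$.

For another bound, choose $p_{2j}$ and $p_1$ first, and then $p_2,\ldots,p_{2j-1}$ in order. Suppose $s\le2j-2$ is the last index at which the prime $p_s$ occurs. When $p_{s+1}$ is to be chosen, every term of (\ref{vertex}) for $p=p_s$ is known except $V_s^+$. So $V_s^+$ is determined modulo $p_s$, which leaves $O(P^\epsilon)$ values. Each is non-zero and $O(P^3)$, and thus has $O(1)$ prime factors in $\PP$. Hence there are $O(P^\epsilon)$ choices for $p_{s+1}$. At least $g-2$ indices $s$ are of this type, so there are $O(P^{2j-(1-\epsilon)(g-2)})$ walks.

The geometric mean of the two bounds is $O(P^{j+1+\epsilon j})$. If $c$ is so small that $Z\ge P^{3j}$, we obtain
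$$\sum_n\|M(n)\|^{2j}\ll ZP^{j+1+\epsilon j}+P^{4j}\ll ZP^{j+1+\epsilon j}.$$
Therefore $\|M(n)\|\le P^{1/2+\epsilon}$ for all but $O(ZP^{-99})$ values of $n$.

\medskip\emph{Step 3: conclusion.} There are $O(P^{2+3\epsilon})$ quadruples in (\ref{bilinear}), and the innermost sum is always $O(P^4)$. So the exceptional $n$ contribute $O(X)$. For the other $n$, the innermost sum is at most
$$P^{1/2+\epsilon}\sum_{q\in\PP}\big(|c_{q,n}(k)|^2+|c_{q,n}(k')|^2\big)$$
in absolute value. Each value of $k$ or $k'$ occurs in $O(P^{3\epsilon})$ quadruples. By (\ref{parseval}), the total is $O(P^{5/2+4\epsilon}\sum f_m^2)$.
\end{proof}

\subsection{Under the assumption of many smooth numbers}
Given $\epsilon\in(0,\frac12)$, call $m$ \emph{admissible} if every prime power exactly dividing $m$ is either at most $P^{1-\epsilon}$, or a prime in $[P^{8/5},P^2/100]$.

\begin{lemma}\label{transfer}
There is a $c=c(\epsilon)>0$ such that the following holds for $\LL(X)^{1/2}\le P\le X^c$. Let the weights $f_m\in[0,P^{1/2-\epsilon}]$ be supported on admissible $m\le4X/P$, with $\sum f_m\ll X/P$. Let $\mathcal E$ be the set of real $x\in(X,2X]$ for which
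\begin{equation}\label{count}
\sum_{p\in\PP}\ \sum_{m:\ P^2/4\le pm-x\le P^2/2}f_m
\end{equation}
is less than $P^2/\log^2P$. Then $b(a)\le a+4P^2$ for all but $\operatorname{meas}(\mathcal E)+O(XP^{-c})$ integers $a\in(X,2X]$.
\end{lemma}

\begin{proof}
Let $(p,m)$ be counted in (\ref{count}). Then $w(x/p+p(1-2\theta)-m)=1$ on a $\theta$-interval of length $\gg1/P$. This interval is within $O(1/P)$ of $[\frac14,\frac{15}{32}]$, so $w(\theta)=1$ on it. Hence $\sum_p\int_0^1\Phi_p(x,\theta)\,d\theta\gg P/\log^2P$ for $x\notin\mathcal E$.

As $\sum f_m^2\ll XP^{-1/2-\epsilon}$, Lemma \ref{variance} with $\epsilon/2$ gives $\int(\sum F_p)^2\ll XP^{2-\epsilon/2}$. Outside $\mathcal E$ and a set of measure $O(XP^{-\epsilon/3})$ we therefore have
\begin{equation}\label{many}
\sum_{p\in\PP}\Phi_p\big(x,\{x/p^2\}\big)\gg\frac P{\log^2P}.
\end{equation}
Consider a non-zero term, and put $a=\lceil x\rceil$ and $k=2\lfloor x/p^2\rfloor+1$. Since $0.1\le\{x/p^2\}\le0.49$, Lemma \ref{reflect} applies, and $P^2/100\le b-a\le4P^2$. The argument of $f$ is $kp-x/p$, whose integer part is the $m$ of that lemma. So the term is at most $f_m$. Call the term \emph{spoiled} if $m\nmid v_{a,b-1}$. One non-zero term that is not spoiled gives $b(a)\le a+4P^2$.

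Fix an admissible $m$. Together with $p$ it determines $k$ and $\lceil a/p\rceil$, so that $a$ is confined to $p$ consecutive integers. For each $q^j$ exactly dividing $m$ we count the pairs $(p,a)$ with $q^j\nmid v_{a,b-1}$.

Suppose $q^j\le P^{1-\epsilon}$. For fixed $p$, Lemma \ref{sparse} applies to the set of these $a-1$, and bounds its size by $O(q^j(p/q^j)^{1-c_0})$. This gives $O(P^{2-c_0\epsilon})$ pairs.

Otherwise $j=1$ and $P^{8/5}\le q\le b-a$. The multiples of $q$ in $[a,b-1]$ are $b-q,\ldots,b-dq$, with $1\le d\le4P^{2/5}$. If $q\nmid v_{a,b-1}$, then $\xi=pm/q$ is a root modulo $q$ of $\sum_{i=1}^d\prod_{l\le d,\,l\ne i}(\xi-l)$, a polynomial of degree $d-1$ modulo $q$. Taking all $d$ together leaves $O(P^{4/5})$ classes for $\xi$. As $q\nmid m/q$ and $q>2P$, this leaves $O(P^{4/5})$ primes $p$, and so $O(P^{9/5})$ pairs.

Since $m$ has $O(\log X)$ prime factors, the spoiled part of (\ref{many}) has integral $O(XP^{1-c_0\epsilon}\log X)$ over $(X,2X]$. Now $\log X=P^{o(1)}$. By Markov's inequality, the spoiled part can account for (\ref{many}) only on a set of measure $O(XP^{-c_0\epsilon/2})$.
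\end{proof}

\subsection{Bounds for almost all $a$}
It remains to construct weights. We use the following theorem from \cite{OAI}:
\begin{equation}\label{qrh}
\zeta(s)\ne0\qquad\text{for }\operatorname{Re}s>\tfrac78.
\end{equation}
We detect smooth numbers by attaching a prime variable to a long Dirichlet polynomial, as Soundararajan \cite{Sound} does under the Riemann hypothesis.

\begin{theorem}\label{typical}
For every $\beta>\sqrt2$ there is a $c>0$ such that, whenever $\LL(X)^\beta\le h\le X$, we have $b(a)\le a+h$ for all but $O(Xh^{-c})$ integers $a\in(X,2X]$.
\end{theorem}

\begin{proof}
Choose $\epsilon\in(0,\frac1{20}]$ with $(1+2\epsilon)/\beta^2<\frac12-6\epsilon$. Let $P=\min(\frac12\sqrt h,X^{c'})$, where $c'\le\frac1{20}$ is small enough for Lemma \ref{transfer}, and put $Y=X/P^{2-2\epsilon}$. Let $\mathcal N$ be the set of squarefree $n\in(Y,2Y]$ whose prime factors all lie in $[P^{8/5},P^2/100]$, and put $\delta=\sum_{n\in\mathcal N}1/n$. We claim that
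\begin{equation}\label{density}
1/\delta\le P^{1/2-6\epsilon}.
\end{equation}

To see this, let $y=P^2/200$ and pick distinct primes from $(y^{1-\epsilon},y]$ until their product exceeds $Y/y^6$. This takes at most $g=\lfloor\log X/((1-\epsilon)\log y)\rfloor\le\sqrt{\log X}$ steps. At each step the available primes have reciprocal sum at least $\epsilon/2$. The product is then $Y/Q^6$ with $y^{5/6}\le Q<y$, and any six further distinct primes from $(Q,1.1Q]$ complete it to an element of $\mathcal N$. Hence
$$\delta\gg\frac{(\epsilon/2)^g}{(g+6)!\,\log^6X}.$$
Since $g=o(\log P)$, this gives
$$\log\frac1\delta\le\frac g2\log\log X+o(\log P)\le\frac{(1+2\epsilon)\log^2\LL(X)}{4\log P}+o(\log P).$$
Now (\ref{density}) follows from $\log P\ge(\beta/2-o(1))\log\LL(X)$.

For $m\le4X/P$ put $f_m=\Lambda(l)/\delta$ if $m=ln$ with $n\in\mathcal N$, and $f_m=0$ otherwise. Here $l\le4P^{1-2\epsilon}$, so the factorization is unique. By (\ref{density}) and Chebyshev's bound, these weights satisfy the conditions of Lemma \ref{transfer}. It suffices to prove $\operatorname{meas}(\mathcal E)\ll XP^{-\epsilon}$.

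Put $\lambda_p=w(p/P-1)\log p$ and $\Delta=P^2/(12X)$, and define $E(x)$ by
$$\sum_{p\in\PP}\lambda_p\sum_{n\in\mathcal N}\Big(\psi\Big(\frac{(1+\Delta)x}{pn}\Big)-\psi\Big(\frac x{pn}\Big)\Big)=\Delta x\delta\sum_{p\in\PP}\frac{\lambda_p}p+E(x).$$
On $[X,3X]$ the main term is $\asymp\Delta X\delta\asymp\delta P^2$. The left side at $x+P^2/4$ is at most $\delta\log(2P)$ times (\ref{count}). So $x\in\mathcal E$ forces $|E(x+P^2/4)|\gg\Delta X\delta$.

Let $s=\sigma+i\tau$ with $\sigma=\frac78+\epsilon$. Standard consequences of (\ref{qrh}) are $\psi(x)-x\ll x^{7/8}\log^2x$ for $x\ge2$, and $\zeta'(s)/\zeta(s)\ll\log(|\tau|+2)$. In particular, $\int_0^\infty(\psi(x)-x)x^{-s-1}dx=-\zeta'(s)/(s\zeta(s))$. With $D(s)=\sum\lambda_pp^{-s}$ and $N(s)=\sum_{n\in\mathcal N}n^{-s}$, Plancherel's theorem gives
$$\int_0^\infty\frac{E(x)^2}{x^{2\sigma+1}}\,dx=\frac1{2\pi}\int_{\mathbb R}\Big|\frac{\zeta'}\zeta(s)\,\frac{(1+\Delta)^s-1}s\,D(s)N(s)\Big|^2d\tau.$$
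The second factor is $O(\min(\Delta,1/|\tau|))$. Mellin inversion, with the contour moved past the pole of $\zeta$ to real part $\sigma$, yields
$$D(s)\ll\log(|\tau|+2)+\frac{P^{1-\sigma}}{1+|\tau|}.$$
With the first of these terms we use the mean value theorem \cite[Theorem 9.1]{IK} on dyadic ranges, in the form $\int_{-T}^T|N(s)|^2d\tau\ll(T+Y)\delta Y^{1-2\sigma}$, and note that $1/\Delta\ll Y$. With the second we use $N(s)\ll\delta Y^{1-\sigma}$. The result is
$$\frac1X\int_X^{3X}\Big(\frac{E(x)}{\Delta X\delta}\Big)^2dx\ll\frac{\log^4X}\delta\Big(\frac YX\Big)^{2-2\sigma}+\Big(\frac{PY}X\Big)^{2-2\sigma}.$$
We have $(Y/X)^{2-2\sigma}\le P^{-1/2+4.5\epsilon}$. By (\ref{density}) the right side is $O(P^{-\epsilon})$, as required.
\end{proof}

This was our only use of (\ref{qrh}). Older results give the following weaker bound.

\begin{theorem}\label{fallback}
Independently of (\ref{qrh}), for every $\epsilon>0$ we have $b(a)\le a+\exp((\log a)^{2/3+\epsilon})$ for almost all $a$.
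\end{theorem}

\begin{proof}
Let $\epsilon$ be small, $y=\exp((\log X)^{2/3+\epsilon/2})$ and $P=y^5$. By a theorem of Jain \cite[Theorem 1.1]{Jain}, for $\sqrt X\le Y\le X$ the interval $[x,x+y]$ contains a $y$-smooth number for all $x\in[Y,2Y]$ outside a set of measure $o(Y)$.

Cut $[X/(4P),4X/P]$ into blocks of length $2y$. Only $O(X/(Py^2))$ integers in this range are divisible by a perfect power exceeding $y^4$. So all but a proportion $o(1)$ of the blocks contain an integer whose prime power divisors are at most $y^4=P^{4/5}$. Choose one in each such block and give it weight $y$. Lemma \ref{transfer} then applies with $\frac15$ in place of $\epsilon$.

Each inner sum in (\ref{count}) runs over an interval of length $\asymp P$. On average over $x$ and $p$, a proportion $o(1)$ of the blocks in this interval carry no weight. By Markov's inequality, (\ref{count}) is $\gg P^2/\log P$ outside a set of measure $o(X)$.
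\end{proof}

\section{Lower bounds}\label{lower}
We return to an arbitrary periodic sequence. A decrease at $b$ forces $b$ to have a large smooth part, and this is rare.

\begin{theorem}\label{lowerthm}
Fix $\beta>0$. The number of $a\in(X,2X]$ with $b(a)\le a+\LL(X)^\beta$ is at most $X\LL(X)^{\beta-1/(2\beta)+o(1)}$.
\end{theorem}

\begin{proof}
Put $y=\LL(X)^\beta$. Suppose $v_{a,b}<v_{a,b-1}$ and $b-a\le y$, so that $r_b\ne0$. At the cost of a factor $O(y)$ we fix $b-a$ and the class of $b$ modulo $t$.

By (\ref{lcm}), the integer $G=v_{a,b-1}/\gcd(v_{a,b-1},v_{a,b})$ divides $b$. Let $l$ be the largest divisor of $b$ composed of primes exceeding $y$. These primes divide neither $r_b$ nor any integer in $[a,b-1]$. So $l$ divides $v_{a,b}$ and is coprime to $v_{a,b-1}$, whence $l/G\le v_{a,b}/v_{a,b-1}<1$. Writing $b=Gsl$, we find that
\begin{equation}\label{smoothpart}
Gs\text{ is $y$-smooth}\qquad\text{and}\qquad G^2s>b.
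\end{equation}

Let $p>\sqrt y$ divide $G$. The interval $[a,b]$ contains at most one multiple of $p^2$. As the exponent of $p$ in the denominator drops at $b$, we must have $\nu_p(b)=1$ and $p\nmid v_{a,b}$. With $d=\lfloor(b-a)/p\rfloor<p$, it follows that $\xi=b/p$ is a root modulo $p$ of
$$\sum_{i=0}^dr_{b-ip}\prod_{0\le j\le d,\ j\ne i}(\xi-j).$$
The coefficients depend only on $p$ and on what we have fixed. The value at $\xi=0$ is $\pm d!\,r_b\not\equiv0\pmod p$. So $b$ lies in one of at most $y/p$ classes modulo $p^2$.

Remove prime factors from $G$ and $s$ one at a time, until $X/y^2<G^2s\le X$. The conditions on $b$ attached to the new pair $(G,s)$ have modulus at most $G^2s\le X$. They are therefore met by
$$\ll\frac X{Gs}\prod_{p\mid G,\ p>\sqrt y}\frac y{p^2}$$
integers $b\le3X$. Put $u=\log X/\log y$ and $\alpha=\log u/\log y$. We multiply by $(G^2sy^2/X)^\alpha\ge1$ and sum over $(G,s)$. The number of $b$ is then
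$$\ll Xu^{2-u}\prod_{p\le y}\frac1{1-p^{\alpha-1}}\prod_{p\le\sqrt y}\frac1{1-p^{2\alpha-1}}\prod_{p>\sqrt y}\big(1+yp^{2\alpha-3}\big).$$
By convexity, $x^\alpha\le1+u\log x/\log y$ for $1\le x\le y$. With Mertens' estimates this shows that the first two products are $e^{O(u)}$. So is the third, as $\sum_{p>\sqrt y}yp^{2\alpha-3}\ll y^\alpha=u$. Finally, $u^{-u}e^{O(u)}=\LL(X)^{-1/(2\beta)+o(1)}$.
\end{proof}

The exponent in Theorem \ref{lowerthm} is negative for $\beta<1/\sqrt2$, which gives the following.

\begin{corollary}
For every periodic sequence and every $\epsilon>0$ we have $b(a)>a+\LL(a)^{1/\sqrt2-\epsilon}$ for almost all $a$. In particular, there is no $k$ with $b(a)=a+O(\log^ka)$.
\end{corollary}

\section{Generalizations}\label{general}
General periodic numerators lack the symmetry behind Lemma \ref{reflect}. Instead of many primes we now use many powers of a single prime.

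\begin{theorem}\label{periodic}
For every periodic sequence and every $\epsilon>0$ we have $b(a)\le a+a^\epsilon$ for almost all $a$.
\end{theorem}

\begin{proof}
Let $\epsilon<\frac12$ and $0<\eta<\epsilon/8$. We show that the bound fails for a proportion $O(\eta)$ of the $a\in(X,2X]$ once $X$ is large, with an implied constant independent of $\eta$.

\medskip\emph{Step 1: a cancelling pattern.} As in \cite[Section 3.2]{vD1}, two or three terms suffice. Either the first two or the first three non-zero $r_i$ have a non-zero sum. Let $I$ be the set of their indices, with largest element $i_0$ and smallest element $i_0-d$. The polynomial
$$F(x)=\sum_{i\in I}r_i\prod_{j\in I,\ j\ne i}(x+j)$$
is not constant, so it has a root $x_0$ modulo some prime $p>\max(r,t,i_0)$. For $i\in I$ we have $p\nmid F(-i)$, and hence $p\nmid x_0+i$.

Put $M=t\prod_{q\le\max(r,t)}q$. Call $m$ \emph{suitable} if
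$$m\equiv i_0\pmod{i_0M},\qquad m\equiv x_0+i_0\pmod p,$$
and all prime power divisors of $m$ are at most $X^\eta$.

Let $m$ be suitable, $s\ge1$, $p^s\equiv1\pmod t$, $b=p^sm$ and $\lceil a/p^s\rceil=m-d$. The multiples of $p^s$ in $[a,b]$ contribute $p^{-s}\sum_{i\in I}r_i/(m-i_0+i)$ to the sum, and this has valuation greater than $-s$. Hence $\nu_p(v_{a,b})<s=\nu_p(v_{a,b-1})$. The part of $m$ composed of primes up to $\max(r,t)$ divides $i_0<p$. By Lemma \ref{criterion}, we get $b(a)\le a+(d+1)p^s$ provided that
\begin{equation}\label{good}
\nu_q(v_{a,b-1})\ge\nu_q(m)\qquad\text{for all }q>\max(r,t).
\end{equation}

\emph{Step 2: if $p^s\ge X^{\epsilon/2}$ and $m\le X$ is suitable, then (\ref{good}) fails for a proportion $O(\eta)$ of the $p^s$ values of $a$.} Fix $q>\max(r,t)$ with $j_0=\nu_q(m)\ge1$, and let $B$ be the set of $a-1$ for which (\ref{good}) fails at $q$. For $y<y'$ in $B$, the sum $\sum_{y<i\le y'}r_i/i$ has valuation greater than $-j_0$. So if $j\ge j_0$ and $r_{nq^j}\ne0$, then $B_j$ cannot contain both $n-1$ and $n$.

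As $q\nmid t$, the set $B_j$ thus omits at least one of any $t+1$ consecutive integers. This gives $|B_j|\le(1-\frac1{2t+2})q|B_{j+1}|$. We iterate up to the largest power of $q$ below $p^s$, which takes at least $\epsilon\log X/(4\log q)$ steps. Therefore
$$\frac{|B|}{p^s}\ll\Big(1-\frac1{2t+2}\Big)^{\epsilon\log X/(4\log q)}\ll\Big(\frac{\log q}{\log X}\Big)^2\le\eta\,\frac{\log q}{\log X}.$$
The sum over $q\mid m$ is $O(\eta)$.

\medskip\emph{Step 3: suitable numbers in short intervals.} We use two results on multiplicative functions $g$ with $|g|\le1$, both uniform in $g$ as $h,Y\to\infty$. If $g$ is real, its mean on $[x,x+h]$ differs by $o(1)$ from its mean on $[Y,2Y]$, for all but a proportion $o(1)$ of $x\in[Y,2Y]$ \cite[Theorem 1]{MR}. If $g$ is complex and
$$\inf_{|\tau|\le Y}\sum_{q\le Y}\frac{1-\operatorname{Re}\big(g(q)q^{-i\tau}\big)}q\to\infty,$$
then its mean on $[x,x+h]$ is $o(1)$ in the same sense \cite[Theorem A.1]{MRT}.

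The congruences for $m$ say that $m/i_0$ lies in a reduced class modulo $pM$. Let $g_0$ be the indicator function of the integers whose prime power divisors are at most $X^\eta/i_0$. We apply the two results to $g_0\chi$, for the characters $\chi$ modulo $pM$ and for $\sqrt X\le Y\le X$. For the principal character, the long mean is bounded below in terms of $\eta$ by Dickman's theorem. A fixed non-principal $\chi$ satisfies the displayed condition by the Vinogradov--Korobov estimate, and the factor $g_0$ changes the sum by $O_\eta(1)$.

So there is an $h$, independent of $X$, such that $[x,x+h]$ contains a suitable number for all but a proportion $\eta$ of $x\in[Y,2Y]$.

\medskip\emph{Step 4: many scales.} Fix a power $Q\ge2h+2$ of $p$ with $Q\equiv1\pmod t$, and an integer $S$ with $(1-1/Q)^S<\eta$. Let $J$ be least with $Q^J\ge X^{2\epsilon/3}$. Move the endpoints of $(X,2X]$ to the nearest multiples of $Q^{J+1}$, and choose $a$ uniformly from the resulting interval. We reveal $A_j=\lceil a/Q^j\rceil$ for $j=J,J-1,\ldots,J-S+1$ in turn, and stop as soon as $A_j+d$ is suitable.

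Given $A_{j+1}$, the number $A_j$ is uniform on $Q$ consecutive integers. By Step 3, one of these would make us stop, except with probability at most $3\eta$. So if $\pi_i$ is the probability that we have not stopped after $i$ rounds, then $\pi_{i+1}\le\pi_i-(\pi_i-3\eta)/Q$. This gives $\pi_S\le4\eta$.

Given that we stop at $j$ with a certain value of $A_j$, the integer $a$ is uniform on its $Q^j$ possible values. By Step 2, (\ref{good}) holds with probability $1-O(\eta)$. In that case $b(a)\le a+(d+1)Q^j\le a+a^\epsilon$.
\end{proof}

\section{Final thoughts and remarks}\label{final}
The conjecture $b(a)=a+O(a^\epsilon)$ remains open as a statement about all $a$. By (\ref{smoothpart}), it would imply that every interval $[a,a+a^\epsilon]$ with $a$ large contains an integer with an $a^\epsilon$-smooth divisor exceeding $\sqrt a$. As far as we know, this is unproved even on the Riemann hypothesis. Cram\'er's conjecture on prime gaps, inserted in Theorem \ref{all}, would give $b(a)=a+O(\sqrt a\log^2a)$ in the classical case. For general periodic numerators we do not know whether $b(a)/a$ tends to $1$.

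The two exponents in (\ref{main}) differ by a factor $2$, and we expect the truth to be $1$. Heuristically, an interval $[a,a+h]$ contains about $\sqrt h$ integers $b$ at which some prime cancels. Each is $h$-smooth with probability about $u^{-u}$, where $u=\log a/\log h$. The product of these two quantities reaches $1$ at $h=\LL(a)^{1+o(1)}$. We therefore conjecture that, in the classical case, $b(a)=a+\LL(a)^{1+o(1)}$ for almost all $a$.

\end{document}
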